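\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\ii{\mathrm{i}}
\def\JS{\mathrm{JS}}
\def\pr{\mathrm{pr}}
\def\cyc{\operatorname{cyc}}
\def\Im{\operatorname{Im}}

\begin{document}

\title{Multiplier sequences for the Jacobi polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multiplier sequences for the Hermite and Laguerre polynomials are known, while
for the Jacobi polynomials, and even for the Legendre polynomials, their description
has remained an open problem. Expanding a sequence in the basis that defines the
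Jacobi-Stirling numbers,
we solve the problem for all parameters $\alpha,\beta>-1$. Every nontrivial multiplier
sequence is a polynomial in $n(n+\alpha+\beta+1)$, apart from an alternating family
which exists exactly when $\alpha-\beta$ is an integer. The polynomials that occur
are characterized by the stability of one explicit polynomial in two variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta>-1$, and put $a=\alpha+1$, $b=\beta+1$ and $z=\alpha+\beta+1$.
With the notation $(c)_r=c(c+1)\cdots(c+r-1)$, the Jacobi polynomials are
\begin{equation}\label{eq:jacobi}
P_n(x)=P_n^{(\alpha,\beta)}(x)=\frac{(a)_n}{n!}\sum_{i=0}^n
\frac{(-n)_i(n+z)_i}{(a)_i\,i!}\Big(\frac{1-x}{2}\Big)^i.
\end{equation}
They satisfy $\ell P_n=\lambda_nP_n$, where $\lambda_n=n(n+z)$ and
\begin{equation}\label{eq:ell}
\ell=(x^2-1)D^2+\big(a(x+1)+b(x-1)\big)D,\qquad D=d/dx.
\end{equation}
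A real sequence $(\gamma_n)_{n\geq0}$ is a \emph{Jacobi multiplier sequence} if the
linear map $P_n\mapsto\gamma_nP_n$ sends real-rooted polynomials to real-rooted
polynomials, the zero polynomial being counted as real-rooted. Since $P_n$ and
$P_{n+1}$ interlace, any sequence which vanishes outside two consecutive indices has
this property. Such sequences are called \emph{trivial}.

The corresponding sequences for the monomials were characterized by P\'olya and
Schur~\cite{PS}, for the Hermite polynomials by Piotrowski~\cite{Pi}, and for the
Laguerre polynomials by Br\"and\'en and Ottergren~\cite{BO}. For the third classical
family, work has centered on the Legendre case $\alpha=\beta=0$. Blakeman, Davis,
Forg\'acs and Urabe~\cite{BDFU} began its study with linear, quadratic and geometric
sequences; see also Bates and Yoshida~\cite{BY} for the quadratic ones. Forg\'acs,
Haley, Menke and Simon~\cite{FHMS} excluded cubic sequences. The strongest result
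known to us is due to Chasse, Forg\'acs and Piotrowski~\cite{CFP}: \emph{if} a
Legendre multiplier sequence is a polynomial in $n$, then it is a polynomial in
$n^2+n$. They also constructed a family of examples and stated conjectures on further
ones. Three questions remain:
\begin{itemize}
\item Is there a nontrivial multiplier sequence that does not come from a polynomial,
as there is for the monomials and the Hermite polynomials?
\item Which polynomials give multiplier sequences?
\item How does the answer depend on $\alpha$ and $\beta$?
\end{itemize}

Our approach goes through the Jacobi-Stirling numbers. Set
$N_k(t)=\prod_{i=0}^{k-1}(t-\lambda_i)$, so that
\begin{equation}\label{eq:rec}
t\,N_k(t)=N_{k+1}(t)+k(k+z)N_k(t).
\end{equation}
As the $\lambda_n$ are distinct, every sequence has a unique Newton expansion
\begin{equation}\label{eq:newton}
\gamma_n=\sum_{k\geq0}c_kN_k(\lambda_n).
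\end{equation}
For $\gamma_n=\lambda_n^m$ the coefficients $c_k$ are the Jacobi-Stirling numbers
$\JS_m^k(z)$ of Everitt et al.~\cite{EKLWY}. Gelineau and Zeng~\cite{GZ} interpreted
these numbers by pairs of quasi-permutations tied together by a condition on their
projections, the parameter being recorded by a statistic. Similar pairs appear in Section~2 for
the operators $N_k(\ell)$ themselves. These operators lead, for integers $k\geq 0$ and $0\leq j<a$,
to the polynomials
\begin{equation}\label{eq:W}
W_{k,j}(u,v)=\sum_{r=0}^{k}\sum_{s=0}^{k+j-r}\binom kr\binom{k+j-r}{s}
(b+j+k-r)_r\,(a+k-s)_s\,u^{k-r}v^{k+j-s},
\end{equation}
some of which are listed in Table~\ref{tab:W}.

\begin{table}[h]
\caption{The first polynomials $W_{k,j}(u,v)$}\label{tab:W}
{\small\[
\begin{array}{c|l}
(k,j)&W_{k,j}(u,v)\\ \hline
(0,0)&1\\
(1,0)&uv+au+bv\\
(2,0)&u^2v^2+2(a+1)u^2v+2(b+1)uv^2+(a)_2u^2+2(a+1)(b+1)uv+(b)_2v^2\\
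(0,1)&v+a-1\\
(1,1)&uv^2+2auv+a(a-1)u+(b+1)v^2+a(b+1)v
\end{array}\]}
\end{table}

Let $\H$ be the open upper half-plane. A polynomial is \emph{stable} if it does not
vanish when all its variables lie in $\H$. Because
$P_n^{(\alpha,\beta)}(-x)=(-1)^nP_n^{(\beta,\alpha)}(x)$, exchanging $\alpha$ and
$\beta$ does not change the multiplier sequences. The following theorem therefore
answers the three questions for all parameters.

\begin{theorem}\label{thm:main}
Let $\alpha\geq\beta>-1$. A real sequence $(\gamma_n)$ is a Jacobi multiplier
sequence if and only if it is trivial or, up to a global sign, has one of the forms
\begin{align}
\gamma_n&=\sum_{k=0}^mc_kN_k(\lambda_n),&& j=0,\label{eq:I}\\
\gamma_n&=(-1)^n(n+b)_j\sum_{k=0}^mc_kN_k(\lambda_n),&&
j=\alpha-\beta\ \text{an integer},\label{eq:II}
\end{align}
where $m$ is finite, $c_0,\ldots,c_{m-1}\geq0$, $c_m>0$, and the polynomial
\begin{equation}\label{eq:G}
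G(u,v)=\sum_{k=0}^mc_kW_{k,j}(u,v)
\end{equation}
is stable. The last condition holds if and only if
$t\mapsto G(t+\varepsilon,t-\varepsilon)$ is real-rooted for every real $\varepsilon$.
\end{theorem}

In particular, every nontrivial Legendre multiplier sequence is of the form
$(\pm1)^nh(n^2+n)$ for a polynomial $h$, so the hypothesis in the theorem
of~\cite{CFP} is automatic up to the factor $(\pm1)^n$.

In Section~2, we interpret $W_{k,j}$ combinatorially and identify it as the symbol of
a differential operator. In Section~3, we prove Theorem~\ref{thm:main}. As
in~\cite{BO}, we start from the symbol theorem of Borcea and Br\"and\'en~\cite{BB},
and the main task is to show that the expansion terminates. In Section~4, we
construct an $m$-parameter family of multiplier sequences for each $m$, give a sharp
bound on $m$, and list all Legendre multiplier sequences of degree four.

\section{The polynomials $W_{k,j}(u,v)$}

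\subsection{Combinatorial interpretation}

Write $[n]=\{1,\ldots,n\}$.

\begin{definition}
A \emph{quasi-permutation} of $[n]$ is a subset $Q$ of $[n]\times[n]$ with at most one
element in each row and in each column. We regard $(p,q)\in Q$ as an arrow $p\to q$.
The set of initial points of the arrows is denoted by $\pr_x(Q)$, and the number of
cycles that they form by $\cyc(Q)$.
\end{definition}

The next lemma is classical~\cite{FL}.

\begin{lemma}\label{lem:insert}
If $X\subset[n]$ has $r$ elements, then
$\sum_Q\theta^{\cyc(Q)}=(\theta+n-r)_r$, the sum being over the quasi-permutations
of $[n]$ with $\pr_x(Q)=X$.
\end{lemma}

\begin{proof}
Start from the $n-r$ points outside $X$, with no arrows, and insert the elements of
$X$ in increasing order. A new element either forms a loop, which has weight $\theta$,
or is placed immediately before one of the points already present, which creates no
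cycle. Each $Q$ is obtained exactly once.
\end{proof}

\begin{theorem}\label{thm:model}
We have
\[
W_{k,j}(u,v)=\sum_{(Q_1,Q_2)}(b+j)^{\cyc(Q_1)}(a-j)^{\cyc(Q_2)}
u^{k-|Q_1|}v^{k+j-|Q_2|},
\]
where $Q_1$ is a quasi-permutation of $[k]$, $Q_2$ is a quasi-permutation of $[k+j]$,
and $\pr_x(Q_1)\cap\pr_x(Q_2)=\emptyset$.
\end{theorem}

\begin{proof}
There are $\binom kr\binom{k+j-r}{s}$ choices for two disjoint projections of sizes
$r$ and $s$. Applying Lemma~\ref{lem:insert} to each of them gives \eqref{eq:W}.
\end{proof}

For example, if $k=4$ and $j=0$, the pair $Q_1=\{(1,3),(3,1)\}$, $Q_2=\{(2,4)\}$ has
weight $bu^2v^3$. For $j=0$, the pairs whose projections cover $[k]$ form the model
of Foata and Leroux~\cite{FL} for the Jacobi polynomials.

\begin{corollary}\label{cor:W}
The polynomial $W_{k,j}$ has nonnegative coefficients, its only term of highest degree
is $u^kv^{k+j}$, and $W_{k,j}(u,0)=(a-j)_j(a)_ku^k$. Moreover
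\begin{equation}\label{eq:Gamma}
W_{k,j}=(a-j)_j(a)_k(b+j)_k\;\Gamma\big[(1+v)^j(u+v+uv)^k\big],
\end{equation}
where $\Gamma$ is the linear map $u^pv^q\mapsto u^pv^q/\big((b+j)_p(a-j)_q\big)$.
\end{corollary}

\begin{proof}
The highest term comes from the empty pair. If $v=0$, then $Q_2$ must be a permutation
and $Q_1$ must be empty, which gives $(a-j)_{k+j}u^k=(a-j)_j(a)_ku^k$. Finally, an
element of $[k]$ lies in $\pr_x(Q_2)$, in $\pr_x(Q_1)$ or in neither, and contributes
$u$, $v$ or $uv$ accordingly. Each of the other $j$ elements contributes $1$ or $v$.
By Lemma~\ref{lem:insert}, a choice of projections with monomial $u^pv^q$ has total
weight $(b+j)_k(a-j)_{k+j}/\big((b+j)_p(a-j)_q\big)$. This is \eqref{eq:Gamma}.
\end{proof}

\subsection{The link with the Jacobi operator}

The expansion of the powers of $\ell$ in \cite[Theorem~4.2]{EKLWY} is equivalent to
\begin{equation}\label{eq:rodrigues}
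N_k(\ell)=(x-1)^{-\alpha}(x+1)^{-\beta}D^k(x-1)^{k+\alpha}(x+1)^{k+\beta}D^k.
\end{equation}
We also need the operator $\Theta_j=(x-1)^{j-\alpha}D^j(x-1)^{\alpha}$. It multiplies
$(x-1)^i$ by $(a-j+i)_j=(a-j)_j(a)_i/(a-j)_i$, so that \eqref{eq:jacobi} gives
\begin{equation}\label{eq:theta}
\Theta_jP_n^{(\alpha,\beta)}=(a-j+n)_j\,P_n^{(\alpha-j,\beta+j)}.
\end{equation}
Both operators have polynomial coefficients, and $\Theta_0$ is the identity.

\begin{theorem}\label{thm:symbol}
With $u=y(x+1)$ and $v=y(x-1)$, we have
\[
\Theta_jN_k(\ell)\,e^{xy}=W_{k,j}(u,v)\,e^{xy}.
\]
\end{theorem}

\begin{proof}
We may assume $x>1$ and $y>0$. Put $\eta=1+\partial_v$. On a function
$e^{xy}g(u,v)$, the derivative $D$ acts by $g\mapsto y(\partial_u+\eta)g$. Let
\[
\Lambda_k^\theta(t)=\sum_{r=0}^k\binom kr(\theta+k-r)_r\,t^{k-r}
\]
be the generating polynomial of the single quasi-permutations of $[k]$. By
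\eqref{eq:rodrigues} and the Leibniz rule,
\[
e^{-xy}N_k(\ell)e^{xy}=u^{-\beta}v^{-\alpha}(\partial_u+\eta)^ku^{k+\beta}v^{k+\alpha}
=v^{-\alpha}\Lambda_k^b(u\eta)\,v^{k+\alpha}.
\]
The identity $(\theta+k-r+1)_r=(\theta+k-r)_r+r(\theta+k-r+1)_{r-1}$ shows that
$\Lambda_k^{\theta+1}=\Lambda_k^\theta+(\Lambda_k^\theta)'$. Hence
$(\partial_u+\eta)\Lambda_k^\theta(u\eta)=\eta\,\Lambda_k^{\theta+1}(u\eta)$, and
\[
e^{-xy}\Theta_jN_k(\ell)e^{xy}
=v^{j-\alpha}(\partial_u+\eta)^j\Lambda_k^b(u\eta)\,v^{k+\alpha}
=v^{j-\alpha}\eta^j\Lambda_k^{b+j}(u\eta)\,v^{k+\alpha}.
\]
Since $\eta^pv^{k+\alpha}=\sum_s\binom ps(a+k-s)_sv^{k+\alpha-s}$, the right-hand side
is \eqref{eq:W}.
\end{proof}

Taking $j=0$ and $x=1$, we obtain from Corollary~\ref{cor:W} the following formula.

\begin{corollary}\label{cor:one}
For every polynomial $f$, we have $(N_k(\ell)f)(1)=2^k(a)_kf^{(k)}(1)$.
\end{corollary}

\section{Jacobi multiplier sequences}

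\subsection{Stable symbols}

For a linear operator $S$ on $\R[x]$, let
\[
E_S(x,y)=\sum_{n\geq0}S(x^n)\frac{y^n}{n!}.
\]

\begin{definition}
The operator $S$ is \emph{admissible} if $E_S$ is an entire function and is the limit,
uniformly on compact sets, of real polynomials having no zero in $\H\times(-\H)$.
\end{definition}

By conjugation, these polynomials have no zero in $(-\H)\times\H$ either. Let $\rho$
be the reflection $(\rho f)(x)=f(-x)$. We use two published results.

\begin{theorem}[Borcea and Br\"and\'en~\cite{BB}]\label{thm:BB}
A linear operator $T$ on $\R[x]$ preserves real-rootedness if and only if its range
has dimension at most two and lies in the span of two real-rooted polynomials with
interlacing zeros, or $T$ is admissible, or $\rho T$ is admissible.
\end{theorem}

\begin{theorem}[G\aa rding~\cite{Ga}]\label{thm:Ga}
Let $K$ be a real homogeneous polynomial and $e$ a real vector with $K(e)\neq0$.
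Suppose that $t\mapsto K(p+te)$ is real-rooted for every real vector $p$. Then the
connected component $C$ of $\{K\neq0\}$ containing $e$ is a convex cone, and
$K(p+\ii p')\neq0$ for all real $p$ and all $p'\in C$.
\end{theorem}

We first treat the finite expansions.

\begin{lemma}\label{lem:finite}
Let $h=\sum_{k=0}^mc_kN_k$ with $c_m>0$, and let $G$ be given by \eqref{eq:G}. Then $G$
is stable if and only if
\begin{equation}\label{eq:star}
t\mapsto G(t+\varepsilon,t-\varepsilon)\ \text{is real-rooted for all }\varepsilon\in\R.
\end{equation}
The operator $\Theta_jh(\ell)$ is admissible if and only if $G$ is stable and all the
$c_k$ are nonnegative.
\end{lemma}

\begin{proof}
Put $M=2m+j$ and $K(w,u,v)=w^MG(u/w,v/w)$. By Corollary~\ref{cor:W}, we have
$K(0,u,v)=c_mu^mv^{m+j}$. Hence \eqref{eq:star} is the hypothesis of
Theorem~\ref{thm:Ga} for $e=(0,1,1)$. When it holds, the cone $C$ contains all
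$(0,u,v)$ with $u,v>0$, and so $G$ is stable. Conversely, a real stable polynomial
clearly satisfies \eqref{eq:star}.

By Theorem~\ref{thm:symbol}, the operator $S=\Theta_jh(\ell)$ has
\[
E_S(x,y)=e^{xy}\,G\big(y(x+1),y(x-1)\big)=e^{xy}\,y^MK(1/y,x+1,x-1).
\]
Now $e^{xy}=\lim(1+xy/n)^n$, and $1+xy/n$ has no zero in $\H\times(-\H)$. Together with
Hurwitz's theorem, this shows that $S$ is admissible if and only if
\begin{equation}\label{eq:K}
K(w,x+1,x-1)\neq0\qquad(w,x\in\H).
\end{equation}

Suppose that $G$ is stable and all $c_k\geq0$. Then $K$ is positive on the connected
set $O=\{w\geq0,\ u>0,\ v>0\}$, so $O\subset C$. Thus $K$ is stable, which
gives \eqref{eq:K}.

Suppose that \eqref{eq:K} holds. Letting $w$ tend to a real number $1/\varepsilon$, we
get \eqref{eq:star} for $\varepsilon\neq0$ by Hurwitz's theorem, and then for
$\varepsilon=0$ by continuity. So $G$ is stable. By homogeneity, $K(w,x+s,x-s)$ is
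stable in $(w,x)$ for each $s>0$, and hence so is $K(w,x,x)$. Evaluating at
$(\ii w,\ii)$, we see that $K(w,1,1)\neq0$ for $w>0$. Therefore $(w,1,1)\in C$ for all
$w\geq 0$. By convexity $O\subset C$, and $K$ is stable. By Hurwitz's theorem again,
\[
K(w,u,0)=(a-j)_j\,w^M\sum_{k=0}^mc_k(a)_k(u/w)^k
\]
is stable. For $u,w\in\H$, the ratio $u/w$ takes every value outside $(-\infty,0]$.
Hence $\sum c_k(a)_kt^k$ has only nonpositive zeros, and all $c_k\geq0$.
\end{proof}

\subsection{Termination of the Newton expansion}

The next theorem is the main step. We allow two Jacobi families with the same $z$, in
order to deal with $T$ and $\rho T$ at once. Here $\alpha\geq\beta$ is not assumed.

\begin{theorem}\label{thm:rigid}
Let $\alpha',\beta'>-1$ satisfy $\alpha'+\beta'=\alpha+\beta$, and put $a'=\alpha'+1$.
If the operator $S:P_n^{(\alpha,\beta)}\mapsto\sigma_nP_n^{(\alpha',\beta')}$ is
admissible, then there is a polynomial $h$ such that
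\[
\sigma_n\frac{(a')_n}{(a)_n}=h(\lambda_n)\qquad(n\geq0).
\]
\end{theorem}

\begin{proof}
We may assume $S\neq0$. Expand $\sigma_n(a')_n/(a)_n=\sum_kc_kN_k(\lambda_n)$ as in
\eqref{eq:newton}. We must show that only finitely many $c_k$ are nonzero. We divide
the proof into three parts.

(i) \emph{Values at $x=1$.} Since $P_n(1)=(a)_n/n!$, the identity
\begin{equation}\label{eq:Sone}
(Sf)(1)=\sum_kc_k(N_k(\ell)f)(1)
\end{equation}
holds for $f=P_n$, and hence for every polynomial $f$. Put $F(y)=E_S(1,y)$ and
$F_1(y)=\partial_xE_S(1,y)$. Corollary~\ref{cor:one} gives
\[
F(y)=e^yq(y),\qquad q(y)=\sum_{k\geq0}c_k(a)_k(2y)^k,
\]
and $q$ is a nonzero entire function. Let $\ell'$ be the operator \eqref{eq:ell} with
parameters $(\alpha',\beta')$. It has the same eigenvalues as $\ell$, so
$\ell'S=S\ell$. Consequently
\[
2a'(Sf)'(1)=(\ell'Sf)(1)=(S\ell f)(1).
\]
We evaluate the last term by \eqref{eq:Sone}, the recurrence \eqref{eq:rec} and
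Corollary~\ref{cor:one}. This gives
\begin{equation}\label{eq:ode}
\begin{split}
2a'e^{-y}F_1(y)&=\sum_kc_k(a)_k(2y)^k\big(2(a+k)y+k(k+z)\big)\\
&=y\big(yq''+(z+1+2y)q'+2aq\big).
\end{split}
\end{equation}

(ii) \emph{Consequences of admissibility.} Let $E_N\to E_S$ be polynomials as in the
definition. By Hurwitz's theorem each $E_N(1,y)$ is real-rooted. So $F$, and with it
$q$, belongs to the Laguerre-P\'olya class. Its Hadamard factorization
(see~\cite{Le}) shows that $\psi=q'/q$ satisfies, for $\omega>0$,
\[
\psi'(y)=-2\delta-\sum_p\frac1{(y-y_p)^2},\qquad
-\Im\psi(\ii\omega)=2\delta\omega+\sum_p\frac{\omega}{\omega^2+y_p^2}.
\]
Here $e^{-\delta y^2}$, $\delta\geq0$, is the Gaussian factor of $q$, and the real
numbers $y_p$ are its zeros, repeated according to multiplicity. In particular
\begin{equation}\label{eq:deriv}
\omega|\psi'(\ii\omega)|\leq|\Im\psi(\ii\omega)|\leq|\psi(\ii\omega)|.
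\end{equation}

Next fix $y\in\H$, so that $F(y)\neq0$. The zeros $\xi$ of $x\mapsto E_N(x,y)$ satisfy
$\Im\xi\geq0$. For large $N$ they differ from $1$, and the logarithmic derivative
$\sum_\xi(1-\xi)^{-1}$ at $x=1$ has nonnegative imaginary part. In the limit,
$\Im(F_1/F)\geq0$ on $\H$. By the Nevanlinna representation of such functions,
$F_1(y)/(yF(y))$ tends to a finite limit $A\geq0$ along $y=\ii\omega$,
$\omega\to\infty$. Dividing \eqref{eq:ode} by $yq$, we conclude that along this ray
\begin{equation}\label{eq:limit}
y\psi(\psi+2)+y\psi'+(z+1)\psi+2a\longrightarrow2a'A\geq0.
\end{equation}

(iii) \emph{Counting the zeros.} By \eqref{eq:deriv} and \eqref{eq:limit}, there is a
constant $B$ such that, for large $\omega$,
\[
\omega\,|\psi|\,|\psi+2|\leq B(1+|\psi|),\qquad \psi=\psi(\ii\omega).
\]
If $|\psi|\geq3$, then $|\psi+2|\geq1$ and this forces $\omega\leq2B$. Hence $\psi$ is
bounded for large $\omega$, and so is $\omega|\psi||\psi+2|$. Both $|\psi|$ and
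$|\psi+2|$ are at least $|\Im\psi|$, and one of them is at least $1$. Therefore
\[
2\delta\omega^2+\sum_p\frac{\omega^2}{\omega^2+y_p^2}=\omega|\Im\psi|
\leq\omega|\psi||\psi+2|
\]
remains bounded as $\omega\to\infty$. It follows that $\delta=0$ and that $q$ has a
finite number $m$ of zeros. Thus $q$ is a polynomial times $e^{\kappa y}$, and
$\psi=\kappa+m/y+O(y^{-2})$. Now \eqref{eq:limit} forces $\kappa(\kappa+2)=0$. For
$\kappa=-2$ the limit in \eqref{eq:limit} would be
\[
-2m-2(z+1)+2a=-2m-2b<0,
\]
which is impossible. So $\kappa=0$, and $q$ is a polynomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $T$ be the operator $P_n\mapsto\gamma_nP_n$. In case \eqref{eq:I} we have
$T=h(\ell)$ with $h=\sum c_kN_k$. In case \eqref{eq:II} we have $a-j=b$ and
$(\alpha-j,\beta+j)=(\beta,\alpha)$, so that $\rho T=\Theta_jh(\ell)$ by
\eqref{eq:theta}. The conditions of the theorem are therefore sufficient, by
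Lemma~\ref{lem:finite} and Theorem~\ref{thm:BB}.

Conversely, let $(\gamma_n)$ be a nonzero multiplier sequence. Theorem~\ref{thm:BB}
leaves three cases.
\begin{itemize}
\item[(i)] The range of $T$ has dimension at most two and lies in the span of two
interlacing polynomials. Then at most two $\gamma_n$ are nonzero. Two independent
polynomials in such a span interlace, by the Hermite-Kakeya-Obreschkoff theorem
(see~\cite{RS}), so their degrees differ by at most one. Hence the sequence is trivial.

\item[(ii)] The operator $T$ is admissible. By Theorem~\ref{thm:rigid}, $T=h(\ell)$ for
a polynomial $h$. After a change of sign, Lemma~\ref{lem:finite} gives \eqref{eq:I}
with the stated conditions.

\item[(iii)] The operator $S=\rho T$ is admissible. It maps $P_n^{(\alpha,\beta)}$ to
$\sigma_nP_n^{(\beta,\alpha)}$, where $\sigma_n=(-1)^n\gamma_n$. The operator
$\rho S\rho$ maps $P_n^{(\beta,\alpha)}$ to $\sigma_nP_n^{(\alpha,\beta)}$, and it is
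admissible too, because $E_{\rho S\rho}(x,y)=E_S(-x,-y)$. Theorem~\ref{thm:rigid}
provides nonzero polynomials $h$ and $\tilde h$ with
\[
\sigma_n=h(\lambda_n)\frac{(a)_n}{(b)_n}=\tilde h(\lambda_n)\frac{(b)_n}{(a)_n}.
\]
So $\big((a)_n/(b)_n\big)^2$ agrees for large $n$ with a rational function
$\varphi(n)$, and
\[
\frac{\varphi(t+1)}{\varphi(t)}=\frac{(t+a)^2}{(t+b)^2}.
\]
The orders of the left-hand side at the points of $-a+\mathbb Z$ add up to zero. Hence
$j=a-b$ is an integer. Then $(a)_n/(b)_n=(n+b)_j/(b)_j$, and
$S=\Theta_jh(\ell)/(b)_j$ by \eqref{eq:theta}. After a change of sign,
Lemma~\ref{lem:finite} gives \eqref{eq:II} with the stated conditions.
\end{itemize}
The last assertion of the theorem is part of Lemma~\ref{lem:finite}. \qed

\begin{example}
For $(\alpha,\beta)=(1,0)$, the sequence $(-1)^n(n+1)$ is a multiplier sequence; here
$\rho T$ is the operator $f\mapsto((x-1)f)'$. The sequence $n+1$ is not one, since it
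is not a polynomial in $n(n+2)$.
\end{example}

\section{Further results}

Throughout this section $\alpha\geq\beta$, and $j$ is as in \eqref{eq:I} or \eqref{eq:II}.

\subsection{An explicit family}

The following condition is the counterpart of the criterion found in~\cite{BO} for
the Laguerre polynomials.

\begin{theorem}\label{thm:family}
Suppose that $c_m>0$ and that all the zeros of
\[
R(t)=\sum_{k=0}^mc_k(a)_k(b+j)_k\,t^k
\]
lie in $[-1,0]$. Then \eqref{eq:I}, respectively \eqref{eq:II}, is a Jacobi multiplier
sequence.
\end{theorem}

\begin{proof}
The $c_k$ are nonnegative, and \eqref{eq:Gamma} gives
\[
G=(a-j)_j\,\Gamma\big[(1+v)^jR(u+v+uv)\big].
\]
Up to a constant, $R(u+v+uv)$ is a product of factors $(1+u)(1+v)-s$ with
$0\leq s\leq1$. These are stable, because a product of two elements of $\H$ is never a
nonnegative real number. It remains to see that $\Gamma$ preserves stability.

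Let $\theta>0$, and let $\sum_{p=0}^nf_pt^p$ be a complex polynomial of degree $n$ with
no zero in $\H$. The Laguerre polynomial $\sum_p\binom npt^p/(\theta)_p$ has only
negative zeros. By Szeg\H{o}'s composition theorem (see~\cite{RS}), every zero of
$\sum_pf_pt^p/(\theta)_p$ is then a positive multiple of a point of the closed lower
half-plane. We apply this to $u$, with $v\in\H$ fixed, and then to $v$.
\end{proof}

\begin{corollary}
If $\sum_kr_kt^k$ is a real polynomial with all its zeros in $[-1,0]$, then
$\gamma_n=\sum_kr_k\binom nk\binom{n+k}k$ is a Legendre multiplier sequence.
\end{corollary}

\subsection{A bound for the degree}

When $\gamma_0\neq0$, the first two terms of a multiplier sequence already limit its
degree.

\begin{theorem}\label{thm:bound}
In Theorem~\ref{thm:main}, if $c_0\neq0$ and $m\geq1$, then
\[
m\leq a(b+j)\,c_1/c_0.
\]
Equality holds for $R(t)=(1+t)^m$.
\end{theorem}

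\begin{proof}
Write $G=(a-j)_j\big(g(u)+vg_1(u)+\cdots\big)$, so that $g(u)=\sum_kc_k(a)_ku^k$. In
Theorem~\ref{thm:model}, the pairs contributing to $g_1$ are those for which
$\pr_x(Q_2)$ misses exactly one element of $[k+j]$. Either $Q_1$ is empty, or its only
arrow starts at that element. By Lemma~\ref{lem:insert},
\begin{align*}
(a-j)g_1&=\sum_kc_k(a)_k\big((k+j)u^k+k(b+j+k-1)u^{k-1}\big)\\
&=ug''+(b+j+u)g'+jg.
\end{align*}
For $u\in\H$, the polynomial $v\mapsto G(u,v)$ has no zero in $\H$, whence
$\Im(g_1/g)\leq0$. So the real rational function $(a-j)g_1/g$ is nonincreasing on
$[0,\infty)$, where $g>0$. Its value at $0$ is $j+a(b+j)c_1/c_0$, and its limit at
infinity is $j+m$. The case of equality follows from Theorem~\ref{thm:family}.
\end{proof}

For instance, a nontrivial Legendre multiplier sequence with $\gamma_0\neq0$ is
$(\pm1)^n$ times a polynomial in $n$ of degree at most $|\gamma_1/\gamma_0|-1$. For
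$m=1$, Theorems~\ref{thm:family} and~\ref{thm:bound} together give the following
statement, whose first part recovers the known quadratic case~\cite{BDFU,BY}.

\begin{corollary}
The sequence $\lambda_n+c$ is a Jacobi multiplier sequence if and only if
$0\leq c\leq ab$. If $j=\alpha-\beta$ is an integer, then
$(-1)^n(n+b)_j(\lambda_n+c)$ is one if and only if $0\leq c\leq a^2$.
\end{corollary}

\subsection{Legendre sequences of degree four}

For $\alpha=\beta=0$ and $m=2$, the parameter $\varepsilon$ in Theorem~\ref{thm:main}
can be eliminated.

\begin{theorem}\label{thm:quartic}
The sequence
\[
\gamma_n=(n-1)n(n+1)(n+2)+c_1n(n+1)+c_0
\]
is a Legendre multiplier sequence if and only if $c_0\geq0$, $c_1\geq0$,
$c_1^2\leq8c_0+32$, and
\[
\Phi(t)=t^4+8t^3+(12+c_1)t^2+2c_1t+c_0
\]
is real-rooted.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume $c_0,c_1\geq0$. Put
\[
\tau=t+1+\tfrac{c_1}8,\qquad s=2-\tfrac{c_1}4,\qquad
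p=\big(1+\tfrac{c_1}8\big)^2-2,\qquad \Delta=c_0+4-\tfrac{c_1^2}8.
\]
From Table~\ref{tab:W} with $a=b=1$, we find
\[
G_\varepsilon:=G(t+\varepsilon,t-\varepsilon)
=(\tau^2+s\tau+p-\varepsilon^2)^2-8\tau^2+\Delta,\qquad G_0=\Phi.
\]

Suppose that every $G_\varepsilon$ is real-rooted. Then so is $\Phi''$, which gives
$c_1\leq12$ and $s^2<8$. If $\Delta<0$, then $c_1^2>32$ and $p>0$. Choosing
$\varepsilon^2=p$, we get $G_\varepsilon=\tau^4+2s\tau^3+(s^2-8)\tau^2+\Delta$. This has
a zero coefficient between two negative ones, contrary to Newton's inequalities.
Hence $\Delta\geq0$.

Conversely, suppose that $\Delta\geq0$ and that $\Phi$ is real-rooted. If $\Delta=0$,
then $G_0$ is a product of two real-rooted monic quadratics, and $G_\varepsilon$ is
obtained by subtracting $\varepsilon^2$ from each of them. So we may assume $\Delta>0$.
We have
\[
\Phi(t)=(t^2+4t+2)^2+(c_1-8)(t+1)^2+\Delta+c_1(c_1-8)/8,
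\]
which shows that $c_1<8$. Thus $0<s\leq2$ and $p<2$, and the coefficient $s^2+2p-8$ of
$\tau^2$ in $G_0$ is negative. It follows that $G_0$ has a positive and a negative zero
in the variable $\tau$.

On the two rays $8\tau^2\geq\Delta$, consider the continuous function
$\tau^2+s\tau+p-\sqrt{8\tau^2-\Delta}$. It is nonpositive at the zeros of $G_0$ and
tends to $+\infty$ with $|\tau|$, so it takes the value $\varepsilon^2$ on each ray.
Hence $G_\varepsilon$ has a zero on each side of $\tau=0$. Since $G_\varepsilon$ is
positive at $\tau=0$ and for large $|\tau|$, it has at least two zeros on each side,
counted with multiplicity. So it is real-rooted.
\end{proof}

\begin{remark}
For $c_0=0$ we have $\Phi(t)=t(t+2)(t^2+6t+c_1)$, and Theorem~\ref{thm:quartic} gives
the range $0\leq c_1\leq4\sqrt2$. Theorem~\ref{thm:family} covers only
$0\leq c_1\leq4$. Thus, in contrast with the Laguerre case, the condition on the zeros
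of $R$ is not necessary, and it cannot replace the stability of $G$ in
Theorem~\ref{thm:main}.
\end{remark}

\end{document}
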